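# A short proof of Wu's Hermitian–Yang–Mills approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** K.-R. Wu proved that the Perron solution of the Wess–Zumino–Witten equation in the space of Kähler potentials is a uniform limit of Fubini–Study potentials of Hermitian–Yang–Mills metrics. We give a short proof whose only non-elementary inputs are Hörmander's estimate for a smooth weight and Tian's theorem for a single smooth potential. The idea is to run Perron's method over smooth subsolutions. One convolution in one coordinate ball shows that the envelope does not change. This also answers a question of Wu about the envelope on an arbitrary compact Kähler manifold.

## 1. Introduction

### The theorem

Let $(L,h)$ be a positive line bundle with curvature $\omega$ over a compact complex manifold $X$ of dimension $n$. For a local holomorphic frame $\sigma$ write $|\sigma|^2=e^{-\psi}$, so that $\omega=i\partial\bar\partial\psi$. Let
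$$\mathcal H=\{\phi\in C^\infty(X,\mathbb R):\ \omega+i\partial\bar\partial\phi>0\},$$
and let $\overline{\mathcal H}$ be its closure in $C(X)$.

Let $D\subset\mathbb C^m$ be a bounded domain on which every continuous boundary function has a harmonic extension. Let $v\in C(\partial D\times X)$ satisfy $v_\zeta:=v(\zeta,\cdot)\in\overline{\mathcal H}$ for all $\zeta\in\partial D$. This includes the setting of [W1], where $D$ is smooth and strongly pseudoconvex and $v\in C^\infty(\partial D,\mathcal H)$.

An upper semicontinuous (usc) function $u$ on an open subset of $D\times X$ is *$\omega$-subharmonic on graphs* if $u(z,f(z))+\psi(f(z))$ is subharmonic for every local holomorphic map $f$ from $D$ to $X$. We call such a function a **subsolution**. Let $G_v$ be the set of subsolutions on $D\times X$ with
$$\limsup_{z\to\zeta}u(z,x)\le v(\zeta,x)\qquad(\zeta\in\partial D,\ x\in X).$$
The envelope $V=\sup G_v$ is Wu's weak solution of the Wess–Zumino–Witten equation.

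Let $E_k=H^0(X,L^k)$, with $k$ large. For $\phi\in C(X)$ and an inner product $G$ on $E_k$, put
$$H_k(\phi)(s,s)=\int_X|s|^2e^{-k\phi}\omega^n,\qquad FS_k(G)(x)=\frac1k\log\sup_{G(s,s)\le1}|s(x)|^2 .$$
Let $G_v^k$ be the set of families $(U_z)_{z\in D}$ of norms on $E_k^*$ such that

* $\log U_z(\ell(z))$ is subharmonic for every local holomorphic map $\ell$ from $D$ to $E_k^*$;
* $\limsup_{z\to\zeta}U_z(\ell)^2\le H_k(v_\zeta)^*(\ell,\ell)$ for all $\zeta\in\partial D$ and $\ell\in E_k^*$.

Put $V^k=\sup G_v^k$, which is finite by the maximum principle. In the setting of [W1], a theorem of Coifman and Semmes [CS] identifies $V^k$ with the Hermitian–Yang–Mills metric with boundary values $H_k(v)^*$. Our proof does not use this identification.

Let $\mathrm{ev}_x\in E_k^*$ be evaluation at $x$ in a unit frame of $L^k_x$. By biduality,
$$\Phi_k(z,x):=FS_k\big((V_z^k)^*\big)(x)=\frac2k\log V^k_z(\mathrm{ev}_x)=\sup_{U\in G_v^k}\frac2k\log U_z(\mathrm{ev}_x).\tag{1}$$
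This formula makes sense whether or not $V^k$ is Hermitian.

**Theorem 1** (Wu [W1, Theorem 1.2], [W2]). *As $k\to\infty$, $\Phi_k\to V$ uniformly on $D\times X$.*

### Previous work

Earlier results concern geodesics (Phong–Sturm [PS], Berndtsson [B2]), toric data (Rubinstein–Zelditch [RZ]), and the plurisubharmonic analogue, which includes the case $m=1$ (Darvas–Wu [DW]).

The only proof of Theorem 1 that I know is Wu's. It rests on positivity of direct images for *nonsmooth* subsolutions. This in turn needs a global regularization theorem [W1, Lemma 2.2 and §5], which combines:

* a lemma after Słodkowski, saying that subsolutions are $\omega$-plurisubharmonic on fibres;
* a Błocki–Kołodziej comparison of convolutions in different charts [BK];
* a Richberg-type patching theorem;
* a diagonal induction.

The proof then uses the Ohsawa–Takegoshi theorem, the Coifman–Semmes theory, a Monge–Ampère barrier, and auxiliary Dirichlet problems whose data are plurisubharmonic envelopes.

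In [W2] Wu replaced the barriers by harmonic ones, which allows regular domains and continuous data, and kept the rest of the argument. The regularization theorem is used again in [W3].

### What is new

We avoid all the ingredients just listed except the harmonic barriers. Let
$$\mathcal S=\{w\in C(\overline D\times X):\ w\text{ is a smooth subsolution on }D\times X,\ \ w\le v\text{ on }\partial D\times X\}.$$
The main step is the following statement, which has an elementary proof and involves no line bundle.

**Proposition 2.** *On any compact Kähler manifold $(X,\omega)$, the envelope $V$ is a uniform limit of functions in $\mathcal S$. It belongs to $G_v$ and extends continuously to $\overline D\times X$ with boundary values $v$.*

Wu deduced the second sentence from Theorem 1, hence only for integral classes. He asked for a direct proof [W1, before Corollary 3.3], and left the removal of integrality open in [W2, §1].

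By Proposition 2, only smooth subsolutions have to be quantized, and this takes one differentiation under the integral sign. The proof of Theorem 1 occupies §§2–4. As a supplement, §5 gives the sharp rate of convergence.

The devices in §2 are classical: the regularized maximum ([R], [D1, I.5.E]) and the bump argument of Perron's method [I]. Envelopes of smooth subsolutions also occur in control theory [FV]. Harvey, Lawson and Pliś [HLP] obtain smooth approximation in other settings from viscosity comparison followed by Richberg's theorem. We need neither result.

### The two quoted results

Both concern a single smooth weight on $X$, and neither involves $D$. Write $Q_k=FS_k\circ H_k$.

**(T)** (Tian [T]; see also [Z].) *For each $\phi\in\mathcal H$, $Q_k\phi\to\phi$ uniformly on $X$.*

The choice of smooth volume form in $H_k$ affects $Q_k\phi$ only by $O(1/k)$. The map $Q_k$ is order preserving and commutes with adding constants, so it is $1$-Lipschitz for the sup norm. Hence **(T) holds uniformly for $\phi$ in any compact subset of $\overline{\mathcal H}$**.

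**(H)** (Hörmander's estimate [D1, VIII.6], for $(n,1)$-forms with values in $L^k\otimes K_X^{-1}$.) *Let $\varphi\in C^\infty(X,\mathbb R)$ satisfy $\Omega:=k\omega+\operatorname{Ric}\omega+i\partial\bar\partial\varphi>0$. For every smooth section $\gamma$ of $L^k$ there is $s\in E_k$ with*
$$\int_X|s-\gamma|^2e^{-\varphi}\omega^n\le\int_X|\bar\partial\gamma|^2_\Omega\, e^{-\varphi}\omega^n .$$

Here, for $\Omega=i\sum\Omega_{\mu\bar\nu}dx_\mu\wedge d\bar x_\nu$, we write $|\xi|_\Omega^2=\sum\Omega_{\mu\bar\nu}\xi^\mu\bar\xi^\nu$ for vectors and use the dual norm for $(0,1)$-forms.

Adding a constant to $v$ adds the same constant to $V$ and to $\Phi_k$. **From now on we assume $v\ge0$**, so that $0\in\mathcal S$.

## 2. Perron's method with smooth subsolutions

In this section $\omega$ is any Kähler form and $\psi$ is a local potential. Coordinates on $D\times X$ are always product coordinates $(z,x)$. In such coordinates, a translate of a holomorphic graph is again a holomorphic graph. We use two elementary operations.

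**Local smoothing.** Let $g$ be a bounded subsolution defined near a compact subset $K$ of a chart. Fix a smooth radial probability density $\alpha$ with compact support in $\mathbb C^m\setminus\{0\}$. Fix also a smooth compactly supported probability density $\beta$ on the complex $n\times m$ matrices. For small $\varepsilon>0$ define $g_\varepsilon$ near $K$ by
$$(g_\varepsilon+\psi)(z,x)=\iint(g+\psi)(z+\varepsilon b,\ x+\varepsilon Ab)\,\alpha(b)\beta(A)\,db\,dA .$$
The map $(b,A)\mapsto(b,Ab)$ is a submersion where $b\ne0$, so the right side is a convolution with a smooth kernel. It is an average of translates of $g+\psi$, so $g_\varepsilon$ is a smooth subsolution. The mean value inequality on each graph $b\mapsto(z+\varepsilon b,x+\varepsilon Ab)$ gives $g_\varepsilon\ge g$. Finally, if $w$ is continuous and $g<w$ on a compact subset of $K$, then upper semicontinuity gives $g_\varepsilon<w$ there for small $\varepsilon$.

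**Regularized maximum.** For $\tau>0$ choose a smooth convex function $\theta$ on $\mathbb R$ with $\theta(y)=|y|$ for $|y|\ge\tau$. Put
$$M_\tau(a,b)=\tfrac12\big(a+b+\theta(a-b)\big).$$
This function is convex, nondecreasing in each variable, and satisfies $M_\tau(a+c,b+c)=M_\tau(a,b)+c$. It therefore takes a pair of smooth subsolutions to a smooth subsolution. Also $\max\le M_\tau\le\max+\tau$, and $M_\tau=\max$ where $|a-b|\ge\tau$.

Define the lower semicontinuous function $S=\sup\mathcal S$ on $\overline D\times X$. It has the following property.

> $(*)$ If $g$ is usc on a compact set $K\subset\overline D\times X$ and $g<S$ on $K$, then $g<w$ on $K$ for some $w\in\mathcal S$.

Indeed, compactness gives $w_1,\dots,w_N\in\mathcal S$ and $\delta>0$ with $g+\delta<\max_i w_i$ on $K$. Since $\mathcal S$ is closed under the operation $M_\tau-\tau$, the function $\max_iw_i$ is a uniform limit of elements of $\mathcal S$.

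### Proof of Proposition 2

Let $V^*$ be the usc regularization of $V$ on $\overline D\times X$. We have $S\le V\le V^*$ on $D\times X$, and we will show that $V^*\le S$.

**Step 1: $V^*\le v=S$ on $\partial D\times X$.** We use the barriers of [W2]. Let $\hat v(\cdot,x)$ be the harmonic extension of $v(\cdot,x)$. By the maximum principle, $\hat v$ is continuous on $\overline D\times X$. Subsolutions are subharmonic in $z$, so $0\le V^*\le\hat v$.

For $\phi\in\mathcal H$, let $b_\phi$ be the harmonic extension of $\zeta\mapsto\min_X(v_\zeta-\phi)$. Then $\phi(x)+b_\phi(z)$ belongs to $\mathcal S$. Letting $\phi\to v_\zeta$ uniformly gives $S(\zeta,\cdot)=v_\zeta$.

**Step 2: $V^*$ is a subsolution.** Let $\Gamma(z)=(z,f(z))$ be a holomorphic graph in a chart, defined near a closed ball $\overline B\subset D$ with centre $z_0$. Choose $u_i\in G_v$ and $q_i\to0$ in $\mathbb C^{m+n}$ with $u_i(\Gamma(z_0)+q_i)\to V^*(\Gamma(z_0))$. Since $\Gamma+q_i$ parametrizes a translated graph and $u_i\le V^*$,
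$$(u_i+\psi)(\Gamma(z_0)+q_i)\le\frac1{|B|}\int_B(V^*+\psi)(\Gamma(z)+q_i)\,dz .$$
The function $V^*$ is bounded and usc. Letting $i\to\infty$, Fatou's lemma gives the mean value inequality for $(V^*+\psi)\circ\Gamma$.

**Step 3: $V^*\le S$.** Let $R=\max_{\overline D}|z|$, fix $0<t<1$, and put
$$u=tV^*+(1-t)(|z|^2-R^2).$$
It suffices to prove $u\le S$ and then let $t\to1$. Suppose instead that the usc function $u-S$ attains a positive maximum $c$ at a point $p$. By Step 1, $p\in D\times X$.

Take a closed coordinate ball $\overline B=\{y:|y-p|\le r\}\subset D\times X$, and set
$$g(y)=u(y)-c+\eta\,(r^2-2|y-p|^2).$$
Choose $\eta>0$ so small that $(1-t)(\psi+|z|^2)-2\eta|y-p|^2$ is plurisubharmonic near $\overline B$. Up to a constant, $g+\psi$ is the sum of this function and $t(V^*+\psi)$. So $g$ is a bounded subsolution near $\overline B$. By the choice of $c$ and $p$,
$$g(p)=S(p)+\eta r^2,\qquad g\le S-\eta r^2\quad\text{on }\partial B .$$

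By $(*)$ there is $w\in\mathcal S$ with $g<w$ on $\partial B$. Hence $g_\varepsilon+\tau<w$ on $\partial B$ for suitably small $\varepsilon,\tau>0$. Then $M_\tau(g_\varepsilon,w)=w$ near $\partial B$, so
$$\tilde w=\begin{cases}M_\tau(g_\varepsilon,w)&\text{on }B,\\ w&\text{elsewhere}\end{cases}$$
belongs to $\mathcal S$. But $\tilde w(p)\ge g_\varepsilon(p)\ge g(p)>S(p)$, a contradiction.

**Conclusion.** Apply $(*)$ to $V^*-\delta$ on $\overline D\times X$. For every $\delta>0$ we obtain $w\in\mathcal S$ with $V-\delta<w\le V$ on $D\times X$. In particular $V=V^*=S$ is continuous there. It is a subsolution by Step 2. It tends to $v$ at the boundary by Step 1, because $S$ is lower and $V^*$ is upper semicontinuous. ∎

## 3. Quantizing a smooth subsolution

The next lemma is the smooth case of Wu's trace version of Berndtsson's theorem [B1]. As in [B1], the inequality comes from (H). We prove it directly, without curvature formulas for Hilbert bundles.

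**Lemma 3.** *Let $w\in\mathcal S$ and $0<t<1$. Then $\omega+i\partial\bar\partial w_z\ge0$ on $X$ for every $z\in D$. If $k(1-t)\omega+\operatorname{Ric}\omega>0$, then the norms $U_z$ dual to $H_k(tw_z)$ form an element of $G_v^k$. Consequently, by (1),*
$$\Phi_k(z,\cdot)\ge Q_k(tw_z)\qquad(z\in D).\tag{2}$$

*Proof.* On $w$ and $\varphi$, the subscripts $j,\bar j$ denote derivatives in $z_j,\bar z_j$. The operators $\partial,\bar\partial$ act on $X$, and $\Delta=\sum_j\partial^2/\partial z_j\partial\bar z_j$.

At any point, apply $\Delta$ to $w+\psi$ along the affine graph with slopes $\xi_1,\dots,\xi_m\in\mathbb C^n$. This gives
$$\sum_j\Big(w_{j\bar j}+2\operatorname{Re}\,(\bar\partial w_j)(\bar\xi_j)+|\xi_j|^2_{\omega+i\partial\bar\partial w_z}\Big)\ge0.\tag{3}$$
Taking $\xi_1$ large shows that $\omega+i\partial\bar\partial w_z\ge0$.

Put $\varphi=ktw$ and $\Omega=k\omega+\operatorname{Ric}\omega+i\partial\bar\partial\varphi$. By hypothesis, $\Omega>kt(\omega+i\partial\bar\partial w_z)\ge0$. Multiply (3) by $kt$, enlarge the last term to $|\xi_j|_\Omega^2$, and minimize over the $\xi_j$. We obtain
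$$\sum_j|\bar\partial\varphi_j|^2_\Omega\le\Delta\varphi.\tag{4}$$

Let $\ell$ be a local holomorphic map to $E_k^*$. The function $U_z(\ell(z))^2$ is smooth. To prove that its logarithm is subharmonic, it suffices to check the sign of the Laplacian at a point where $\ell\ne0$. Take this point to be $z=0$.

Choose a unit vector $s_0\in E_k$ for $H_k(tw_0)$ with $|\ell(0)(s_0)|=U_0(\ell(0))$. For $1\le j\le m$, let $s_j\in E_k$ be given by (H) for $\gamma=\varphi_js_0$ at $z=0$. Set
$$s(z)=s_0+\sum_jz_js_j,\qquad N(z)=\int_X|s(z)|^2e^{-\varphi(z,\cdot)}\omega^n .$$
Differentiating under the integral sign, and then using (H) and (4), gives
$$\Delta N(0)=\int_X\Big(\sum_j|s_j-\varphi_js_0|^2-|s_0|^2\Delta\varphi\Big)e^{-\varphi}\omega^n\le\int_X\Big(\sum_j|\bar\partial\varphi_j|_\Omega^2-\Delta\varphi\Big)|s_0|^2e^{-\varphi}\omega^n\le0 .$$

By the definition of the dual norm,
$$\log U_z(\ell(z))^2\ge\log|\ell(z)(s(z))|^2-\log N(z),$$
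with equality at $0$. The first term on the right is pluriharmonic near $0$. Hence, at $0$,
$$\Delta\log U_z(\ell(z))^2\ge-\Delta\log N\ge-\frac{\Delta N}{N}\ge0 .$$

The boundary condition holds because $w$ is continuous on $\overline D\times X$ and $tw\le tv\le v$ on $\partial D\times X$. ∎

## 4. Proof of Theorem 1

**Lower bound.** Let $\delta>0$. By Proposition 2, choose $w\in\mathcal S$ and $0<t<1$ with $tw\ge V-\delta$. By Lemma 3, $tw_z\in\mathcal H$ for $z\in D$, so $\{tw_z:z\in\overline D\}$ is a compact subset of $\overline{\mathcal H}$. Now (2) and (T) give, for all large $k$,
$$\Phi_k\ge tw-\delta\ge V-2\delta\qquad\text{on }D\times X .$$

**Upper bound.** This is the argument of [W1], applied to each competitor rather than to $V^k$. The set $\{v_\zeta:\zeta\in\partial D\}$ is compact in $\overline{\mathcal H}$, so (T) gives
$$\varepsilon_k:=\sup_{\zeta\in\partial D}\max_X\,(Q_kv_\zeta-v_\zeta)\longrightarrow0 .$$

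Let $U\in G_v^k$ and $u(z,x)=\frac2k\log U_z(\mathrm{ev}_x)$. For fixed $\ell$, the function $z\mapsto U_z(\ell)$ is usc, hence locally bounded. Expanding $\ell$ in a basis and using the triangle inequality shows that $U_z(\ell)$ is usc jointly in $(z,\ell)$.

In a local frame $\sigma$ of $L$, the functional $\ell_x(s)=s(x)/\sigma(x)^k$ is holomorphic in $x$, and
$$u(z,x)+\psi(x)=\tfrac2k\log U_z(\ell_x).$$
Thus $u$ is a subsolution. The boundary condition on $U$ gives
$$\limsup_{z\to\zeta}u(z,x)\le (Q_kv_\zeta)(x)\le v(\zeta,x)+\varepsilon_k .$$
So $u-\varepsilon_k\in G_v$. Taking the supremum over $U$ in (1) yields
$$\Phi_k\le V+\varepsilon_k.\tag{5}$$
This proves Theorem 1. ∎

## 5. Supplement: the sharp rate

This section is not needed for Theorem 1. Replacing (T) by standard quantitative estimates gives a rate of convergence. For geodesics and adjoint bundles, the order $\log k/k$ is due to Berndtsson [B2]. For the present problem, [W1] records an upper bound of that order.

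**Theorem 4.** *There is a constant $C$ such that $\Phi_k\ge V-C/k$ for all large $k$. If $\sup_\zeta\|v_\zeta\|_{C^2(X)}<\infty$, as in [W1], then for a suitable $C$ and all large $k$,*
$$-\frac Ck\le\Phi_k-V\le\frac{n\log k+C}{k}\qquad\text{on }D\times X .$$

*Proof.* For the upper bound, fix $\zeta$ and take coordinates centred at $x_0\in X$. Choose the frame so that $\psi+v_\zeta=O(|x|^2)$, uniformly in $\zeta$ and $x_0$. The mean value inequality on $\{|x|<k^{-1/2}\}$ gives
$$|s(x_0)|^2e^{-kv_\zeta(x_0)}\le Ck^nH_k(v_\zeta)(s,s).$$
Hence $\varepsilon_k\le(n\log k+C)/k$, and (5) applies.

For the lower bound we use a standard estimate (cf. Demailly [D3]). There are constants $a,C>0$, depending only on $(X,L,h)$, such that for smooth $\phi$,
$$k(\omega+i\partial\bar\partial\phi)\ge a\omega\quad\Longrightarrow\quad Q_k\phi\ge\phi-C/k.\tag{6}$$

We recall its proof. Centre a unit coordinate ball at $x_0$, obtained from a fixed finite atlas by a translation and a fixed dilation. Let $0\le\chi\le1$ be a fixed cutoff in this ball, equal to $1$ near $0$. Choose $a$, independent of $x_0$, with
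$$a\omega+\operatorname{Ric}\omega+i\partial\bar\partial(n\chi\log|x|^2)\ge\omega .$$
By the Ohsawa–Takegoshi theorem [OT], for every smooth plurisubharmonic $\varphi$ on the unit ball there is a holomorphic $f$ with $f(0)=1$ and $\int|f|^2e^{-\varphi}\le C_ne^{-\varphi(0)}$. Taking $\varphi=k(\phi+\psi)$, we get a holomorphic section $\gamma$ of $L^k$ on the ball with
$$|\gamma(x_0)|^2=e^{k\phi(x_0)},\qquad\int|\gamma|^2e^{-k\phi}\omega^n\le C .$$
Estimate (H) remains valid for singular weights with $\Omega\ge\omega$ as currents, with $|\cdot|_\omega$ on the right [D2]. Apply it to $\chi\gamma$ and the weight $k\phi+n\chi\log|x|^2$. Since $\bar\partial\chi$ vanishes near $0$, we get $s\in E_k$ with
$$\int_X|s-\chi\gamma|^2e^{-k\phi}|x|^{-2n\chi}\omega^n\le C .$$
Therefore $s(x_0)=\gamma(x_0)$ and $H_k(\phi)(s,s)\le C$, which proves (6).

Enlarge $a$ so that $a\omega+\operatorname{Ric}\omega>0$, and for $k>a$ take $t=1-a/k$. By Lemma 3 and (6), $\Phi_k\ge tw-C/k$ for every $w\in\mathcal S$. Taking the supremum over $w$ and using $V\le\max v$ gives $\Phi_k\ge V-(a\max v+C)/k$. ∎

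The term $n\log k/k$ cannot be improved. For $v=0$, the maximum principle gives $V=0$ and $\Phi_k=Q_k(0)$, and $Q_k(0)=(n\log k+O(1))/k$ by [T, Z].

## References

[B1] B. Berndtsson, *Curvature of vector bundles associated to holomorphic fibrations*, Ann. of Math. 169 (2009).

[B2] B. Berndtsson, *Positivity of direct image bundles and convexity on the space of Kähler metrics*, J. Differential Geom. 81 (2009).

[BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007).

[CS] R. Coifman, S. Semmes, *Interpolation of Banach spaces, Perron processes, and Yang–Mills*, Amer. J. Math. 115 (1993).

[DW] T. Darvas, K.-R. Wu, *Griffiths extremality, interpolation of norms, and Kähler quantization*, J. Geom. Anal. 32 (2022).

[D1] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book, 2012.

[D2] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).

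[D3] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).

[FV] W. Fleming, D. Vermes, *Convex duality approach to the optimal control of diffusions*, SIAM J. Control Optim. 27 (1989).

[HLP] F. R. Harvey, H. B. Lawson, S. Pliś, *Smooth approximation of plurisubharmonic functions on almost complex manifolds*, arXiv:1411.7137.

[I] H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. 55 (1987).

[OT] T. Ohsawa, K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987).

[PS] D. H. Phong, J. Sturm, *The Monge–Ampère operator and geodesics in the space of Kähler potentials*, Invent. Math. 166 (2006).

[R] R. Richberg, *Stetige streng pseudokonvexe Funktionen*, Math. Ann. 175 (1968).

[RZ] Y. Rubinstein, S. Zelditch, *Bergman approximations of harmonic maps into the space of Kähler metrics on toric varieties*, J. Symplectic Geom. 8 (2010).

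[T] G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990).

[W1] K.-R. Wu, *A Wess–Zumino–Witten type equation in the space of Kähler potentials in terms of Hermitian–Yang–Mills metrics*, Anal. PDE 16 (2023), 341–366. Numbering follows arXiv:2001.08623.

[W2] K.-R. Wu, *A potential theory for the Wess–Zumino–Witten equation in the space of Kähler potentials*, arXiv:2410.00710.

[W3] K.-R. Wu, *Mean curvature of direct image bundles*, arXiv:2508.00820.

[Z] S. Zelditch, *Szegő kernels and a theorem of Tian*, Internat. Math. Res. Notices (1998), 317–331.
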